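\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,mathtools}
\usepackage[centering]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\range}[1]{\vspace{0.5em}\noindent{\bf $\bullet$ #1.}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The sharp variance dependent DKW inequality]{On the sharp form of the variance dependent Dvoretzky-Kiefer-Wolfowitz inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Empirical distribution function, boundary crossing, Berk-Jones statistic}

\begin{abstract}
Let $F_m$ be the empirical distribution function of $m$ independent observations from $F$, and put $\sigma^2=F(1-F)$. We prove that for $0<\Delta\leq4$, the estimate $|F_m-F|\leq\sigma\sqrt\Delta+\Delta/6$ holds on the whole line, outside an event of probability at most
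\[ \Big(2+\sqrt{\tfrac{2\Delta m}{\pi}}\,\log\tfrac{30}{\Delta}\Big)\exp\Big(-\frac{\Delta m}{2}\Big). \]
This follows from a relative entropy estimate for which the same bound is asymptotically an equality. We also determine, up to an absolute factor, the probability that $F_m$ leaves an \emph{arbitrary} band, for every $m$ and every $F$. As a result, we find the exact order of the failure probability in a theorem of Bartl and Mendelson, and all the constants for which that theorem holds in large samples.
\end{abstract}

\maketitle

\section{Introduction}

Consider independent copies $X_1,\dots,X_m$ of a real-valued random variable $X$, and write
\[ F(t)=\P(X\leq t),\qquad F_m(t)=\frac1m|\{i:X_i\leq t\}|,\qquad \sigma^2(t)=F(t)(1-F(t)). \]
The \emph{Dvoretzky-Kiefer-Wolfowitz inequality} \cite{DKW}, with the constant found by Massart \cite{Mas}, bounds the probability that $\sup_t|F_m(t)-F(t)|>\sqrt\Delta$ by $2\exp(-2\Delta m)$. It treats all points $t$ alike, although the variance of $F_m(t)$ is only $\sigma^2(t)/m$. Bartl and Mendelson obtained a version that takes the variance into account.

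\begin{theorem}[{\cite[Theorem 1.2]{BM}}]\label{thm:BM}
For suitable absolute constants $c_0,c_1$ and all $\Delta\geq c_0\frac{\log\log m}{m}$,
\[ \P\Big(|F_m(t)-F(t)|>\sigma(t)\sqrt\Delta\ \text{ for some $t$ with }\sigma^2(t)\geq\Delta\Big)\leq2\exp(-c_1\Delta m). \]
\end{theorem}

They also showed that only the values of $c_0$ and $c_1$ can be improved, which identifies the probability up to a constant \emph{in the exponent}. Related local bounds appear in \cite{BV}, and explicit constants in \cite[Lemma 12]{LG}. The sharpest closed-form estimate we know of is due to Reeve \cite[Corollary 3]{Ree}. For any $b>1$, he obtains a one-sided band whose leading term is $b\sigma(t)\sqrt\Delta$ and which fails with probability at most $2\lceil\log_b m\rceil\exp(-\Delta m/2)$. Removing $b$ from the band produces a factor of order $\Delta m\log m$ in front of the exponential.

Our first result gives the correct factor, together with its constant. Set
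\[ K(q,p)=q\log\frac qp+(1-q)\log\frac{1-q}{1-p},\qquad
\Psi_m(\Delta)=\Big(2+\sqrt{\frac{2\Delta m}{\pi}}\log\frac{30}{\Delta}\Big)e^{-\Delta m/2}. \]

\begin{theorem}\label{thm:main}
Let $X$ be arbitrary, $m\geq1$ and $0<\Delta\leq4$. With probability at least $1-\Psi_m(\Delta)$, every $t\in\R$ satisfies $K(F_m(t),F(t))\leq\Delta/2$, and consequently
\[ |F_m(t)-F(t)|\leq\sigma(t)\sqrt\Delta+\frac\Delta6. \]
\end{theorem}

One may ask how close such a bound is to the truth. We answer that question for every band. Let $T\subset\R$ and $u:T\to[0,1)$, and set
\[ \alpha(t)=\P(F_m(t)>u(t)),\qquad k(t)=\lfloor mu(t)\rfloor+1,\qquad y_k=\log\frac{k}{m+1-k}. \]
Discard the points at which $\alpha(t)=0$, and let $I(t)$ be the closed interval with centre $y_{k(t)}$ and radius $1/\log(e/\alpha(t))$. Define
\[ \Phi=\sup\Big\{\sum_{t\in S}\alpha(t)\ :\ S\subset T,\ \text{the intervals } I(t),\,t\in S,\text{ are disjoint}\Big\}. \]
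Thus $\Phi$ is the largest union bound over a separated set of points, and it involves only binomial probabilities.

\begin{theorem}\label{thm:band}
There is an absolute constant $c$ such that for all $X$, $m$, $T$ and $u$,
\[ \frac{\Phi}{c+\Phi}\leq\P\big(F_m(t)>u(t)\text{ for some }t\in T\big)\leq c\,\Phi. \]
\end{theorem}

No regularity of $u$, $T$ or $F$ is required. Lower boundaries are handled by symmetry, so Theorem \ref{thm:band} gives the failure probability of any two-sided band up to an absolute factor. Together with the lemmas behind it, it shows that Theorem \ref{thm:main} is sharp.

\begin{theorem}\label{thm:optimal}
Let $F$ be continuous and set $P_m(\Delta)=\P(\sup_tK(F_m(t),F(t))>\Delta/2)$.
\begin{enumerate}
\item[(a)] If $\frac1m\leq\Delta\leq1$, then $P_m(\Delta)\geq c\min\{1,\Psi_m(\Delta)\}$ for an absolute constant $c$.
\item[(b)] If $\Delta_m\to0$ and $\Psi_m(\Delta_m)\to0$, then $P_m(\Delta_m)/\Psi_m(\Delta_m)\to1$.
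\end{enumerate}
\end{theorem}

We can also evaluate the probability in Theorem \ref{thm:BM} itself. For $0\leq\Delta\leq\frac14$ let
\[ \kappa(\Delta)=\int_0^1\frac{1-w}{1+w\sqrt{1-4\Delta}-w^2\Delta}\,dw. \]
This function is continuous and strictly increasing, and $\kappa(0)=2\log2-1$.

\begin{theorem}\label{thm:exact}
If $F$ is continuous and $\frac1m\leq\Delta\leq\frac1{10}$, then the probability in Theorem \ref{thm:BM} lies between two absolute multiples of
\[ \min\Big\{1,\ \frac{e^{-\kappa(\Delta)\Delta m}}{\sqrt{\Delta m}}+\sqrt{\Delta m}\,e^{-\Delta m/2}\log m\Big\}. \]
\end{theorem}

The first term comes from the points at which $\sigma^2(t)$ is close to $\Delta$, and the second from those at which it is much larger.

\begin{corollary}\label{cor:constants}
Theorem \ref{thm:BM} holds with constants $c_0,c_1>0$, for every $X$ and all sufficiently large $m$, if and only if
\[ c_1\leq2\log2-1\qquad\text{and}\qquad c_0(1-2c_1)>2. \]
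In particular, one may take $c_0=9$ and $c_1=2\log 2-1$.
\end{corollary}

\begin{remark}
The quantity $\sup_tK(F_m(t),F(t))$ is the statistic of Berk and Jones \cite{BJ}. Its limit law at a fixed confidence level is known \cite{BJ,WK}, as is that of the standardized empirical process \cite{Eic,Jae}. The threshold $\Delta m\approx2\log\log m$ and the leading constant in $\Psi_m$ agree with those laws; see \cite{DW} for further limit theory. Closest to Theorems \ref{thm:main} and \ref{thm:optimal}(b) is the work of Li and Siegmund \cite{LS}, who derive asymptotic approximations to such probabilities by looking at the last crossing and replacing the boundary by its tangent. We use their idea, and the sum in Lemma \ref{lem:tangent} is their approximation. What we add is a closed-form inequality for every $m$, and its exactness throughout the range in Theorem \ref{thm:optimal}(b).
\end{remark}

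\begin{remark}
Theorem \ref{thm:band} is a finite-sample relative of the Kolmogorov-Erd\H{o}s integral test \cite{Erd}, whose lower bound is also a second moment argument. Packing numbers describe excursions above a constant level for dynamical random walks in \cite{KLM}, and hitting probabilities of Markov chains are comparable to a capacity \cite{BPP}. The description of a band by its `local levels' $\alpha(t)$ is studied in \cite{GLF}. We are not aware of an earlier explicit two-sided estimate that covers all boundaries and all sample sizes.
\end{remark}

\vspace{0.5em}
\noindent
Finally, some \emph{notation}. Apart from the pair $c_0,c_1$ of Theorem \ref{thm:BM}, the letters $c,c',C$ stand for positive absolute constants, which we do not compute and which may differ between lines. The symbols $\lesssim$ and $O(\cdot)$ hide such constants, and $a\sim b$ means that $a\lesssim b\lesssim a$.

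We realize $X_i=F^{-1}(U_i)$, where the $U_i$ are independent and uniform on $(0,1)$, with order statistics $U_{(1)}<\dots<U_{(m)}$. If $N(p)=|\{i:U_i\leq p\}|$, then $mF_m(t)=N(F(t))$. Replacing $U_i$ by $1-U_i$ exchanges upward and downward deviations. We put $n=m+1$ and $v_k=k(m-k)/m$. \emph{Harris' inequality} is the fact that two increasing functions of independent random variables are nonnegatively correlated.

\section{Proof of Theorem \ref{thm:main}}

For $0<p<q<1$ set $\theta=\log\frac{q(1-p)}{p(1-q)}=\partial_qK(q,p)$. Then
\[ \frac{1-q}{1-p}=1-q+qe^{-\theta}\quad\text{and}\quad K(q,p)=q\theta+\log(1-q+qe^{-\theta}). \]
The last expression and its derivative in $\theta$ vanish at $\theta=0$, and its second derivative lies between $q(1-q)e^{-\theta}$ and $q(1-q)e^{\theta}$. Hence
\begin{equation}\label{eq:K}
q(1-q)(e^{-\theta}-1+\theta)\leq K(q,p)\leq\min\big\{q\theta,\ q(1-q)(e^\theta-1-\theta)\big\}.
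\end{equation}
By Stirling's formula, for $1\leq k<m$,
\begin{equation}\label{eq:stirling}
\P(N(p)=k)\leq\frac{\exp(-mK(k/m,p))}{\sqrt{2\pi v_k}},
\end{equation}
and the ratio of the two sides is $1-O(1/v_k)$. We also need Daniels' identity \cite{Dan}: the order statistics of $\ell\geq1$ independent uniform variables satisfy
\begin{equation}\label{eq:daniels}
\P\big(V_{(i)}>\beta i/\ell\ \text{ for all }i\leq\ell\big)=1-\beta\qquad(0\leq\beta\leq1).
\end{equation}

\begin{lemma}\label{lem:tangent}
Let $g:(0,1]\to(0,1)$ be increasing, convex and differentiable on $(0,1)$. Set $p_k=g(k/m)$ and $\beta(q)=g'(q)\frac{1-q}{1-g(q)}$. Then for $1\leq k_0\leq m$,
\[ \P\big(U_{(k)}\leq p_k\text{ for some }k\geq k_0\big)\leq p_m^m+\sum_{k=k_0}^{m-1}\P(N(p_k)=k)\big(1-\beta(k/m)\big). \]
\end{lemma}

\begin{proof}
By convexity, $0\leq\beta\leq1$. If $k$ is the largest index for which $U_{(k)}\leq p_k$, then $N(p_k)=k$. The case $k=m$ has probability $p_m^m$. Let $k<m$ and condition on $N(p_k)=k$. Then $U_{(k+i)}=p_k+(1-p_k)V_{(i)}$, where the $V_{(i)}$ are the order statistics of $m-k$ independent uniform variables. Since $p_{k+i}\geq p_k+g'(k/m)i/m$, the maximality of $k$ forces $V_{(i)}>\beta(k/m)\frac{i}{m-k}$ for all $i$. Now apply \eqref{eq:daniels}.
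\end{proof}

Set $x=\Delta m/2$, and let $g(q)\in(0,q)$ solve $K(q,g(q))=\Delta/2$. The function $g$ is convex because $K$ is jointly convex. Implicit differentiation at $p=g(q)$ gives
\begin{equation}\label{eq:beta}
g'(q)=\theta\,\frac{p(1-p)}{q-p}>0\qquad\text{and}\qquad\beta(q)=\frac{\theta}{e^\theta-1}.
\end{equation}
Since $(e^w-1)^2=(1-e^{-w})\cdot e^w(e^w-1)$, the Cauchy-Schwarz inequality shows that
\[ (e^\theta-1-\theta)^2=\Big(\int_0^\theta(e^w-1)\,dw\Big)^2\leq(e^{-\theta}-1+\theta)\frac{(e^\theta-1)^2}{2}. \]
Combined with \eqref{eq:K}, this yields $1-\beta(k/m)\leq\min\{1,\sqrt{x/(2v_k)}\}$.

If $F_m(t)>F(t)$ and $K(F_m(t),F(t))>\Delta/2$, then $U_{(k)}\leq p_k$ for $k=mF_m(t)$. By Lemma \ref{lem:tangent} and \eqref{eq:stirling}, the probability that such a $t$ exists is at most
\[ e^{-x}\Big(1+\frac1m\sum_{k=1}^{m-1}f(k/m)\Big),\quad\text{where}\quad f(q)=\min\Big\{\sqrt{\frac{m}{2\pi q(1-q)}},\ \frac{\sqrt x}{2\sqrt\pi\,q(1-q)}\Big\}. \]
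As $f$ decreases on $(0,\frac12]$ and increases on $[\frac12,1)$, the Riemann sum is at most $\int_0^1f$. Define $q_0\leq\frac12$ by $q_0/(1-q_0)=\Delta/4$. Use the second term in the minimum on $[q_0,1-q_0]$ and the first one elsewhere. Then
\[ \int_0^1f\leq4\sqrt{\frac m{2\pi}}\arctan\frac{\sqrt\Delta}{2}+\sqrt{\frac x\pi}\log\frac4\Delta\leq\sqrt{\frac x\pi}\Big(2+\log\frac4\Delta\Big)\leq\sqrt{\frac x\pi}\log\frac{30}\Delta. \]
Thus upward deviations have probability at most $\Psi_m(\Delta)/2$, and by symmetry so do downward ones.

Finally, Bernstein's bound on the Laplace transform of a Bernoulli variable gives $K(q,p)\geq\lambda|q-p|-\frac{p(1-p)\lambda^2}{2(1-\lambda/3)}$ for $0<\lambda<3$. Optimizing over $\lambda$ (see \cite[Section 2.4]{BLM}), we find that $K(q,p)\leq z$ implies $|q-p|\leq\sqrt{2p(1-p)z}+z/3$. Take $z=\Delta/2$.
\qed

\section{Proof of Theorem \ref{thm:band}}

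Call $A=\{U_{(k)}\leq p\}=\{N(p)\geq k\}$, where $0<p\leq1$, an \emph{elementary event with index $k$}. Set $x(A)=\log(e/\P(A))$, and let $I(A)$ be the closed interval with centre $y_k$ and radius $1/x(A)$. The event $\{F_m(t)>u(t)\}$ is elementary, with index $k(t)$. We shall prove Theorem \ref{thm:band} for an arbitrary family of elementary events, with $\Phi$ defined in the same way.

The proof rests on two facts: nearby events may be merged at the price of a constant, and separated events are almost uncorrelated.

\begin{proposition}\label{prop:cluster}
Let $0<\alpha\leq1$ and $x=\log(e/\alpha)$, and let $J\neq\emptyset$ satisfy $|y_i-y_j|\leq4/x$ for all $i,j\in J$. Let $B$ be a union of elementary events with indices in $J$, each of probability at most $\alpha$. Then there are at most $C$ elementary events $A'$, with indices in $J$ and with $\alpha\leq\P(A')\leq C\alpha$, such that for every elementary event $G$,
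\[ \P(B\cap G)\leq C\sum_{A'}\P(A'\cap G). \]
In particular, taking $G$ to be the whole space, $\P(B)\lesssim\alpha$.
\end{proposition}

\begin{proposition}\label{prop:cov}
Let $A,A'$ be elementary events with indices $j<k$, and set $d=y_k-y_j$ and $x=\max\{x(A),x(A')\}$. Then
\[ \P(A\cap A')-\P(A)\P(A')\lesssim\max\{\P(A),\P(A')\}\Big(e^{-c(k-j)}+\frac1{(xd)^2}\Big). \]
\end{proposition}

\begin{proof}[{\bf Proof of Theorem \ref{thm:band}} (assuming the two propositions)]
Elementary events with the same index are nested, so by monotone convergence we may assume that the family is finite.

For the upper bound, select an event $A$ of largest probability, remove all $A'$ for which $I(A')$ meets $I(A)$, and repeat. The selected events have disjoint intervals. The events removed along with $A$ have probability at most $\P(A)$, so the centres of their intervals are within $2/x(A)$ of the centre of $I(A)$. By Proposition \ref{prop:cluster}, their union has probability $O(\P(A))$. Summing over the selected events gives $O(\Phi)$.

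For the lower bound, let $(A_k)_{k\in J}$ be a subfamily with disjoint intervals, labelled by their (necessarily distinct) indices, and put $x_k=x(A_k)$. Fix $k\in J$ and consider $j\in J\setminus\{k\}$ with $x_j\geq x_k$. Every $y\in I(A_j)$ satisfies $1/x_k\leq|y-y_k|\leq2|y_j-y_k|$. Summing over those $j$,
\[ \sum_j\frac{1}{x_j^2(y_j-y_k)^2}\leq\frac2{x_k}\sum_j\int_{I(A_j)}\frac{dy}{(y-y_k)^2}\leq\frac2{x_k}\int_{|w|\geq1/x_k}\frac{dw}{w^2}=4. \]
Also, $\sum_je^{-c|k-j|}\lesssim1$. By Proposition \ref{prop:cov}, $W=\sum_{k\in J}1_{A_k}$ therefore has variance at most $C\,\E W$, and
\[ \P(W>0)\geq\frac{(\E W)^2}{\E W^2}\geq\frac{\E W}{C+\E W}. \]
It remains to take the supremum over the subfamilies.
\end{proof}

We now prove the two propositions. Set $\nu_k=k(n-k)/n$, and note that $v_k\leq\nu_k\leq2v_k$ for $k<m$. Viewing $k$ and $\nu$ as functions of a real variable $y$, we have $dk/dy=\nu$, while $\log k$ and $\log\nu$ are $1$-Lipschitz. Hence, if $d=|y_j-y_k|$,
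\begin{equation}\label{eq:geometry}
\frac jk,\ \frac{\nu_j}{\nu_k}\in[e^{-d},e^d]\qquad\text{and}\qquad\nu_j(1-e^{-d})\leq|j-k|\leq\nu_j(e^d-1).
\end{equation}

\subsection{Proof of Proposition \ref{prop:cluster}}

By R\'enyi's representation,
\[ Z_k:=-\log U_{(k)}=\sum_{i=k}^m\frac{E_i}{i}, \]
where the $E_i$ are independent standard exponential variables. Elementary events are increasing in $(E_i)_{i=1}^m$.

\begin{lemma}\label{lem:hazard}
The function $H_k(z)=-\log\P(Z_k\geq z)$ is convex on $\R$, and for $z>0$,
\[ H_k'(z)\lesssim k\sqrt{\frac{1+H_k(z)}{\nu_k}}. \]
\end{lemma}

\begin{proof}
The density of $Z_k$ on $(0,\infty)$ is $e^{-\psi}$, where $\psi(z)=kz-(m-k)\log(1-e^{-z})$ up to an additive constant. It is log-concave, so $H=H_k$ is convex. If $k=m$, then $H'=m$ and $\nu_m\leq1$, so assume that $k<m$.

The minimum of $\psi$ is at $z_0=\log(m/k)$. Since $\psi''$ decreases, $\psi''\leq L:=\psi''(z_0)=k^2/v_k$ on $[z_0,\infty)$. For $z\geq z_0$,
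\[ \frac1{H'(z)}=\int_0^\infty e^{\psi(z)-\psi(z+w)}\,dw\geq\int_0^\infty e^{-\psi'(z)w-Lw^2/2}\,dw\gtrsim\frac{1}{\psi'(z)+\sqrt L}. \]
Integrating $\psi'\psi''\leq L\psi'$ gives $\psi'(z)^2\leq2L(\psi(z)-\psi(z_0))$. Moreover, $\psi=H-\log H'$ and $H'$ increases, so $\psi(z)-\psi(z_0)\leq H(z)$. This proves the claim for $z\geq z_0$. For $z<z_0$ we have $H'(z)\leq H'(z_0)\lesssim\sqrt L$.
\end{proof}

The case $\alpha=1$ is trivial. Otherwise, enlarge $B$ to $\bigcup_{j\in J}\{Z_j\geq z_j\}$, where $\P(Z_j\geq z_j)=\alpha$. Let $r=\min J$. By \eqref{eq:geometry}, every $j\in J$ satisfies
\[ j\sim r,\qquad\nu_j\sim\nu_r,\qquad j-r\lesssim\nu_r/x. \]
By Lemma \ref{lem:hazard}, $h_j:=H_j'(z_j)\lesssim r\sqrt{x/\nu_r}$. If $\nu_r\leq Cx$, then $|J|\lesssim1$ and the events $\{Z_j\geq z_j\}$ will do. Choosing $C$ large, we may therefore assume that $h_j\leq r/2$ for all $j\in J$.

Write $Z_r=Z_j+\mu_j+\xi_j$, where $\mu_j=\sum_{i=r}^{j-1}\frac1i$ and $\xi_j=\sum_{i=r}^{j-1}\frac{E_i-1}{i}$. We claim that the single event
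\[ A'=\Big\{Z_r\geq\min_{j\in J}(z_j+\mu_j)\Big\} \]
has the required properties. Considering $j=r$ shows that $\P(A')\geq\alpha$. If $j$ attains the minimum, then by the convexity of $H_j$ and the independence of $Z_j$ and $\xi_j$,
\[ \P(A')=\E e^{-H_j(z_j-\xi_j)}\leq\alpha\,\E e^{h_j\xi_j}\leq\alpha\exp\Big(\frac{h_j^2(j-r)}{r^2}\Big)\lesssim\alpha. \]
Here we used that $\E e^{a(E_i-1)}\leq e^{a^2}$ for $0\leq a\leq\frac12$.

Next, $\E\xi_j=0$ and $\E\xi_j^4\leq9(\E\xi_j^2)^2$, which implies that $\P(\xi_j\geq0)\geq c$. Let $B_j$ be the event that $j$ is the largest element of $J$ with $Z_j\geq z_j$. It is determined by $(E_i)_{i\geq j}$, and $B_j\cap\{\xi_j\geq0\}\subset A'$. Conditioning on $(E_i)_{i\geq j}$ and applying Harris' inequality to $G$ and $\{\xi_j\geq0\}$,
\[ \P(B_j\cap G\cap A')\geq\P(B_j\cap G\cap\{\xi_j\geq0\})\geq c\,\P(B_j\cap G). \]
The events $B_j$ partition $B$, and the proposition follows.
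\qed

\subsection{Proof of Proposition \ref{prop:cov}}

We use the following consequence of the inequalities of Zubkov and Serov \cite{ZS} and of the standard bounds on the gaussian tail. Set $\rho(z)=e^{-z}/\sqrt{1+z}$. For $0<p<1$ and an integer $k$ with $mp\leq k<m$,
\begin{equation}\label{eq:ZS}
\P(N(p)\geq k)\gtrsim\rho\big(mK(k/m,p)\big)\gtrsim\P(N(p)\geq k+1).
\end{equation}

\range{The range $d\geq x$}
The maximal correlation of $U_{(j)}$ and $U_{(k)}$ is at most $e^{-d/2}$. This is known (see \cite{SM}), and we recall the argument. The ratio $U_{(j)}/U_{(k)}$ is independent of $U_{(k)}$ and has law $\mathrm{Beta}(j,k-j)$, while $(1-U_{(k)})/(1-U_{(j)})$ is independent of $U_{(j)}$ and has law $\mathrm{Beta}(n-k,k-j)$. Let $Q$ be the conditional expectation from square integrable functions of $U_{(j)}$ to those of $U_{(k)}$. Then $Q^*Q$ maps a polynomial of degree $r$ to another one, and multiplies the leading coefficient by
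\[ \prod_{i=0}^{r-1}\frac{(j+i)(n-k+i)}{(k+i)(n-j+i)}. \]
For $r\geq1$ this is at most $e^{-d}$. Being self-adjoint, $Q^*Q$ is diagonal in the basis of orthogonal polynomials, and the bound follows.

Thus $\P(A\cap A')-\P(A)\P(A')\leq e^{-d/2}\sqrt{\P(A)\P(A')}$, and $e^{-d/2}\lesssim d^{-4}\leq(xd)^{-2}$.

\range{The range $d<x$}
Set $\ell=k-j$. Here both $e^{-cx}$ and $e^{-cxd}$ are $O((xd)^{-2})$, so it suffices to prove that
\begin{equation}\label{eq:near}
\P(A\cap A')\lesssim\max\{\P(A),\P(A')\}\exp\big(-c\min\{\ell,xd,x\}\big).
\end{equation}
This is trivial when $x\leq C$. It also holds when $x(A)\leq x/2$, because then $\P(A')\leq e^{-x/2}\P(A)$. Assume, therefore, that $x$ is large and $x(A)>x/2$.

Write $A=\{U_{(j)}\leq p\}$. Since $\P(A)$ is small, \eqref{eq:ZS} shows that $p<j/m$ and that $x\lesssim1+mK(j/m,p)$. Put $\eta=\log\frac{j(1-p)}{(n-j)p}$. The parameter $\theta$ of the pair $(j/m,p)$ satisfies
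\[ \theta=\eta+\log\frac{n-j}{m-j}\leq\eta+\min\Big\{1,\frac1{v_j}\Big\}. \]
By \eqref{eq:K}, $x\lesssim1+\nu_j\max\{\eta,0\}^2$ if $\eta\leq1$, and $x\lesssim j\eta$ if $\eta\geq1$. Hence $\eta>0$, and $\phi=\min\{\eta,\eta^2\}$ satisfies
\begin{equation}\label{eq:phi}
\phi j\gtrsim x\qquad\text{and}\qquad\phi\ell\gtrsim\min\Big\{\ell,\frac{x\ell}{\nu_j}\Big\}\gtrsim\min\{\ell,xd,x\},
\end{equation}
where the last step uses \eqref{eq:geometry}.

Represent $U_{(i)}=\Gamma_i/\Gamma_n$, where the $\Gamma_i$ are partial sums of independent standard exponential variables, and consider
\[ R=\frac{U_{(k)}-U_{(j)}}{U_{(j)}}=\frac{\Gamma_k-\Gamma_j}{\Gamma_j},\qquad S=\frac{U_{(k)}-U_{(j)}}{1-U_{(j)}}=\frac{\Gamma_k-\Gamma_j}{\Gamma_n-\Gamma_j}. \]
Then $R$ is independent of $A'$, and $S$ is independent of $A$. On $A$ we have $R/S\geq(1-p)/p=e^\eta(n-j)/j$, so $R$ and $S$ cannot both be typical. More precisely,
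\[ \P(A\cap A')\leq\P(A')\,\P\Big(R\geq e^{\eta/2}\frac\ell j\Big)+\P(A)\,\P\Big(S\leq e^{-\eta/2}\frac{\ell}{n-j}\Big). \]
By Chernoff's bound, $\P(|\log(\Gamma_r/r)|\geq\eta/4)\leq2e^{-c\phi r}$. Apply this to the numerators and denominators of $R$ and $S$. As $n-j\geq\ell$, the two probabilities involving $R$ and $S$ are at most $4\exp(-c\phi\min\{\ell,j\})$. Now \eqref{eq:near} follows from \eqref{eq:phi}.
\qed

\section{Proof of Theorem \ref{thm:optimal}}

Let $x=\Delta m/2$, $g$ and $p_k$ be as in the proof of Theorem \ref{thm:main}, and set $A_k=\{U_{(k)}\leq p_k\}$. Since $F$ is continuous, each $A_k$ is contained, up to a null set, in the event that defines $P_m(\Delta)$.

\subsection{Proof of part (a)}

We first count separated indices.

\begin{lemma}\label{lem:count}
If $\frac14\leq\lambda\leq m$, there are at least $c\lambda\log(2m/\lambda)$ indices $k\leq n/2$ for which the points $y_k$ are at mutual distances larger than $2/\lambda$.
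\end{lemma}

\begin{proof}
As $y_{k+1}-y_k\geq4/n$, an arithmetic progression with step $\lfloor n/(2\lambda)\rfloor+1$ provides at least $\lambda/4$ such indices. That suffices if $m\leq100\lambda$. If $m>100\lambda$, the points $y_k$ with $\lambda\leq k\leq n/2$ span an interval of length at least $\log(m/(8\lambda))$, with consecutive gaps of at most $2/\lambda$, and we may choose the indices greedily.
\end{proof}

By \eqref{eq:ZS} and Chernoff's bound, $e^{-x}/\sqrt x\lesssim\P(A_k)\leq e^{-x}$; for $k=m$, $\P(A_m)=e^{-x}$. Thus $I(A_k)$ has radius at most $1/x$. Lemma \ref{lem:count} with $\lambda=x$ shows that the family $(A_k)$ satisfies
\[ \Phi\gtrsim\sqrt x\,e^{-x}\log(4/\Delta)\gtrsim\Psi_m(\Delta), \]
and Theorem \ref{thm:band} completes the proof.
\qed

\subsection{Proof of part (b)}

Write $\Delta=\Delta_m$ and $\Psi=\Psi_m(\Delta)$, and note that $x\to\infty$. Fix a small $\delta>0$ and let $J=\{k:v_k\geq x/\delta^2\}$. In what follows $m$ is large, and terms $o(1)$ are uniform in $k\in J$ for fixed $\delta$.

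Let $\theta(q)$ be the parameter of the pair $(q,g(q))$. By \eqref{eq:K} and \eqref{eq:beta}, whenever $mq(1-q)\geq x/(2\delta^2)$,
\begin{equation}\label{eq:expansion}
\theta(q)=(1+O(\delta))\sqrt{\frac{2x}{mq(1-q)}}=O(\delta),\qquad g'(q)=1+\Big(q-\frac12\Big)\theta(q)+O(\theta(q)^2).
\end{equation}
For $k\in J$ we have $k-mp_k\sim\sqrt{xv_k}$, so $k-1\geq mp_k$. By convexity, $mK(\frac{k-1}m,p_k)\geq x-\theta(k/m)$. Hence \eqref{eq:ZS} gives $\P(A_k)\sim\alpha:=\max_{j\in J}\P(A_j)\sim e^{-x}/\sqrt x$.

Fix $k\in J$ and put $q=k/m$ and $\theta=\theta(q)$. We bound from below the probability, given $N(p_k)=k$, that no $A_j$ with $j\in J$ and $j>k$ occurs.

\range{The range $k<j\leq k+\delta v_k$}
Let $q'=q+\delta q(1-q)$. By convexity, $p_j\leq p_k+g'(q')(j-k)/m$ in this range. By \eqref{eq:expansion}, $\theta(q')=(1+O(\delta))\theta$, and since $\frac{1-q}{1-p_k}=1-q\theta+O(\theta^2)$,
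\[ g'(q')\frac{1-q}{1-p_k}=1-\frac\theta2+O(\delta\theta). \]
Arguing as in Lemma \ref{lem:tangent}, \eqref{eq:daniels} shows that none of these $A_j$ occurs with conditional probability at least $(1-O(\delta))\theta/2$.

\range{The range $j>k+\delta v_k$}
Let $B$ be the union of these $A_j$. The function $i\mapsto\P(B\,|\,N(p_k)=i)$ is nondecreasing, as one sees by moving a sample point to the left of $p_k$. Therefore $\P(B\,|\,N(p_k)=k)\leq\P(B\,|\,A_k)$.

Split the indices in question into the sets $J_i=\{j:i\leq x(y_j-y_k)<i+1\}$. There are $O(x\log(1/\Delta))$ nonempty ones, and by \eqref{eq:geometry} each of them has $i\gtrsim\delta x$. As $\log(e/\alpha)\leq2x$, Proposition \ref{prop:cluster} applies to $J_i$ with $G=A_k$. Combining it with Proposition \ref{prop:cov},
\[ \P\Big(\bigcup_{j\in J_i}A_j\,\Big|\,A_k\Big)\lesssim\alpha+e^{-c(\min J_i-k)}+\frac1{i^2}. \]
Summing over $i$, $\P(B\,|\,A_k)\lesssim\Psi+e^{-c\delta v_k}+\frac1{\delta x}=o(1)$.

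\vspace{0.5em}
Given $N(p_k)=k$, avoiding the events in either range is an increasing property of the $m-k$ independent points above $p_k$. By Harris' inequality, both ranges are avoided with conditional probability at least $(1-O(\delta)-o(1))\sqrt{x/(2v_k)}$. The events obtained in this way for different $k\in J$ are disjoint. Using \eqref{eq:stirling} and $\sum_{k\in J}1/v_k=(2+o(1))\log(1/\Delta)$, the event $E^+=\bigcup_{k\in J}A_k$ satisfies
\[ \P(E^+)\geq(1-O(\delta)-o(1))\frac{\sqrt x\,e^{-x}}{2\sqrt\pi}\sum_{k\in J}\frac1{v_k}=(1-O(\delta)-o(1))\frac\Psi2. \]
Let $E^-$ be the image of $E^+$ under $U_i\mapsto1-U_i$. The two events are monotone in opposite directions, so $\P(E^+\cap E^-)\leq\P(E^+)\P(E^-)\leq\Psi^2$. Thus $P_m(\Delta)\geq(1-O(\delta)-o(1))\Psi$. Let $\delta\to0$ and recall Theorem \ref{thm:main}.
\qed

\section{Proof of Theorem \ref{thm:exact}}

In this section $x=\Delta m\geq1$; note that $m\geq10$. Set
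\[ s(p)=\sqrt{p(1-p)},\qquad u(p)=p+\sqrt\Delta\,s(p),\qquad\tau(p)=\sqrt\Delta\,\frac{1-2p}{s(p)}. \]
Let $p_*\in[\Delta,2\Delta]$ solve $s^2(p_*)=\Delta$, so that $\tau_*=\tau(p_*)=\sqrt{1-4\Delta}\in[\frac34,1)$. By symmetry, it suffices to estimate the probability that $N(p)>mu(p)$ for some $p\in[p_*,1-p_*]$.

The function $u$ is concave, $u(\frac1{1+\Delta})=1$, and $\tau(\frac1{1+\Delta})=\Delta-1$. Direct computation gives
\[ u'=1+\frac\tau2,\qquad\tau'=-\frac{\sqrt\Delta}{2s^3},\qquad u(1-u)=s^2(1+\tau-\Delta). \]
In particular, $\frac12\leq u'\leq\frac32$ on $[p_*,\frac1{1+\Delta}]$. Since $K(q,p)=\int_p^q\frac{q-r}{r(1-r)}\,dr$, for $p\leq\frac1{1+\Delta}$ we have
\begin{equation}\label{eq:D}
mK(u(p),p)=D(\tau(p)),\quad\text{where}\quad D(\tau)=x\int_0^1\frac{1-w}{1+w\tau-w^2\Delta}\,dw.
\end{equation}
Bounding the denominator shows that $D'\leq-x/24$ on $(\Delta-1,1]$, that $D'\geq-x$ on $[0,1]$, and that
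\[ \frac x2\leq D(0)\leq\frac x2+x\Delta,\qquad\frac x4\leq D_*:=D(\tau_*)=\kappa(\Delta)x\leq\Big(\frac12-c\Big)x. \]
For the last inequality, observe that the denominator is at least $1+w/2$ when $\tau=\tau_*$.

\subsection{The upper bound}

Let $g$ be the inverse of $u$ on $(0,\frac1{1+\Delta}]$, and put $p_k=g(k/m)$, $\tau_k=\tau(p_k)$ and $k_0=\lfloor mu(p_*)\rfloor+1$. If $N(p)=k>mu(p)$ for some $p\geq p_*$, then $k\geq k_0$ and $U_{(k)}\leq p_k$. In the notation of Lemma \ref{lem:tangent}, for $k_0\leq k<m$,
\[ 1-\beta(k/m)=\frac{\sqrt\Delta}{2s(p_k)u'(p_k)}\leq\sqrt{\frac{2x}{v_k}}, \]
because $v_k=ms^2(p_k)(1+\tau_k-\Delta)\leq2ms^2(p_k)$. By that lemma and \eqref{eq:stirling}, the probability in question is at most
\[ e^{-D(\tau_m)}+\sqrt x\sum_{k=k_0}^{m-1}\frac{e^{-D(\tau_k)}}{v_k}. \]

\range{The range $\tau_k\geq\frac12$}
Here $\Delta\leq s^2\leq4\Delta$ on $[p_*,p_k]$, so $v_k\geq x$ and $|\tau'|\gtrsim1/\Delta$. Consecutive indices in this range satisfy $\tau_k-\tau_{k+1}\gtrsim1/x$, and hence $D(\tau_{k+1})-D(\tau_k)\geq c$. As $D(\tau_{k_0})\geq D_*$, their contribution is $O(e^{-D_*}/\sqrt x)$.

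\range{The range $\frac1x\leq\tau_k<\frac12$}
Here $D(\tau_k)\geq D_*+x/96$ and $s^2(p_k)\leq\Delta x^2$, so $k\leq3ms^2(p_k)\leq3x^3$. Since $v_k\geq\frac12$, the contribution is $O(x^{7/2}e^{-x/96}e^{-D_*})$, which is again $O(e^{-D_*}/\sqrt x)$.

\range{The range $\tau_k<\frac1x$}
Here $D(\tau_k)\geq D(1/x)\geq x/2-1$, and $\sum_{k<m}1/v_k\lesssim\log m$. These terms, including the one with $k=m$, contribute $O(\sqrt x\,e^{-x/2}\log m)$.

\subsection{The lower bound}

For $p\in[p_*,\frac12]$, the event $A_p=\{N(p)>mu(p)\}$ is elementary, and its index $k$ satisfies $k/m\leq u(p)+1/m\leq\min\{3p,\frac45\}$. Thus $\partial_qK(q,p)\leq\log15$ for $q\leq k/m$, and so $mK(k/m,p)\leq D(\tau(p))+\log15$. By \eqref{eq:ZS} and Chernoff's bound,
\[ \frac{e^{-D(\tau(p))}}{\sqrt x}\lesssim\P(A_p)\leq e^{-x/4}. \]
Taking $p=p_*$ gives the first term in the theorem.

If $m\leq Cx^4$, the second term is at most a constant multiple of the first, because $D_*\leq(\frac12-c)x$. Assume that $m>Cx^4$ for a large constant $C$. Then $D(0)\leq x/2+1$, so $\P(A_p)\gtrsim e^{-x/2}/\sqrt x$ for all $p\in[p_*,\frac12]$. Each $I(A_p)$ has radius at most $4/x$, and every integer in $(3x,n/2]$ is the index of some $A_p$. Apply Lemma \ref{lem:count} with $\lambda=x/4$ and discard the indices that do not exceed $3x$. At least $cx\log m$ indices remain, so $\Phi\gtrsim\sqrt x\,e^{-x/2}\log m$. The claim now follows from Theorem \ref{thm:band}.
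\qed

\subsection{Proof of Corollary \ref{cor:constants}}

The probability in Theorem \ref{thm:BM} is largest when $F$ is continuous, and it vanishes for $\Delta>\frac14$.

Assume that the two conditions hold. If $c_0\frac{\log\log m}{m}\leq\Delta\leq\frac1{10}$, then after multiplication by $e^{c_1x}$ the two terms in Theorem \ref{thm:exact} are at most $x^{-1/2}$ and $\sqrt x\,e^{-(1/2-c_1)x}\log m$. Both tend to zero as $m\to\infty$, uniformly in $\Delta$. If $\frac1{10}\leq\Delta\leq\frac14$, then \eqref{eq:D} is still valid, and it shows that a violation of the band forces $K(F_m(t),F(t))>\kappa(\Delta)\Delta\geq\kappa(\frac1{10})\Delta$ for some $t$. By Theorem \ref{thm:main}, this has probability $O(\sqrt m\,e^{-\kappa(1/10)x})$, which is $o(e^{-c_1x})$.

Conversely, if $c_1>\kappa(0)$, take $\Delta=m^{-1/2}$ and use the first term in Theorem \ref{thm:exact}. If $c_0(1-2c_1)\leq2$, take $x=c_0\log\log m$ and use the second. In both cases the ratio of the failure probability to $e^{-c_1x}$ tends to infinity.
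\qed

\end{document}
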